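\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Navg}{N_{\mathrm{avg}}}
\newcommand{\Nmax}{N_{\mathrm{max}}}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Limit shapes of simultaneous core partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

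\begin{abstract}
An $(a,b)$-core is an integer partition with no hook of length $a$ or $b$. For large coprime $a$ and $b$ of comparable magnitude, we determine the shape of a uniformly random $(a,b)$-core of size exactly $N$, at every possible rate of growth of $N$. As $N$ increases, the shape passes from Vershik's curve for uniform partitions to a Gaussian curve, then to a random Brownian curve, then to the Logan--Shepp--Vershik--Kerov curve of Plancherel measure, and finally to a parabola.

We also find the logarithmic asymptotics of the number of $(a,b)$-cores of size $N$, up to any fixed fraction of the maximum size. The proofs read the defining beads of an abacus diagram as a closed random walk.
\end{abstract}

\maketitle

\section{Introduction}

For coprime $a$ and $b$, only finitely many partitions avoid both $a$ and $b$ as hook lengths. Armstrong, Hanusa and Jones \cite{AHJ} published a conjectural product formula for the average size of these ``$(a,b)$-cores''. The formula is now a theorem, and the work that it prompted has gone on to find the variance and the limit law of the size. In this paper we ask what the partitions themselves look like.

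The answer changes several times as the size grows. The theory of random partitions has two classical limit shapes, one for the uniform measure and one for the Plancherel measure. Both turn out to be limit shapes of uniformly random $(a,b)$-cores, at different sizes. Between them lie a Gaussian shape and a range of sizes in which the shape stays random.

Section~\ref{sec:results} reviews earlier work and states our results, Theorems~\ref{thm:shape} and~\ref{thm:count}. Section~\ref{sec:abacus} turns a core into a closed walk, whose variance is the size and whose occupation measure is the shape. Section~\ref{sec:local} proves the estimates that let us prescribe the size exactly. Sections~\ref{sec:small}, \ref{sec:typical} and~\ref{sec:large} treat sizes below, near and above the average, and Section~\ref{sec:questions} lists some problems that remain.

\section{Background and Results}\label{sec:results}

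The {\bf hook length} of a box in the Young diagram of $\lam$ counts that box together with the boxes to its right in its row and below it in its column. The partition is an {\bf $(a,b)$-core} if no hook length equals $a$ or $b$. Its {\bf size} $|\lam|$ is the number of boxes and its {\bf length} $\ell(\lam)$ is the number of rows. We always take $a$ and $b$ coprime.

\begin{theorem}[\cite{Anderson,Johnson,OS}]
The number of $(a,b)$-cores, their average size and their maximum size are
\begin{gather*}
\Cat(a,b)=\frac1{a+b}\binom{a+b}{a},\\
\Navg=\frac{(a+b+1)(a-1)(b-1)}{24},\qquad \Nmax=\frac{(a^2-1)(b^2-1)}{24}.
\end{gather*}
\end{theorem}

The formula for $\Navg$ is the conjecture from \cite{AHJ}. It was proved by Stanley and Zanello \cite{SZ} for $b=a+1$ and by Johnson \cite{Johnson} in general. Thiel and Williams \cite{TW} and Ekhad and Zeilberger \cite{EZ} computed higher moments. The work closest to ours is that of Even-Zohar \cite{EvenZohar}. He identified the size with Watson's two-sample statistic and deduced that $|\lam|/\Navg$ converges in law to $12\int_0^1(B^\circ)^2$. Here $B$ is a standard Brownian bridge and $B^\circ=B-\int_0^1B$.

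For a single modulus, the cores of a given size were counted asymptotically by Anderson \cite{Anderson2} and Tyler \cite{Tyler}. Polygonal limit shapes are known for certain growth processes on cores with one fixed modulus \cite{Lam,AL,LO}. We know of no earlier limit shape theorem for simultaneous cores.

To describe shapes, call the half-integers $\lam_i-i+\frac12$, for $i\ge1$, the {\bf beads} of $\lam$. The {\bf profile} $\omega_\lam$ is the continuous function that equals $|u|$ for large $|u|$, has slope $-1$ on the unit interval centered at each bead, and has slope $+1$ elsewhere. Its graph is the boundary of the diagram, drawn standing on its corner. If $|\lam|=N$, we rescale it to
\[
\widehat\omega_\lam(u)=\omega_\lam(\sqrt{2N}\,u)\big/\sqrt{2N},
\]
which encloses area $1$ above the graph of $|u|$. For a probability measure $\mu$ on $\R$ with mean $0$, put
\[
\Omega[\mu](u)=\int|u-x|\,d\mu(x).
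\]
The area between $\Omega[\mu]$ and $|u|$ is the variance of $\mu$.

\begin{example}\label{ex:curves}
Four familiar laws of variance $1$ give the following curves.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
\mu&\Omega[\mu](u)\text{ on the support of }\mu\\ \hline
\text{logistic}&\frac{\sqrt{12}}{\pi}\log\big(2\cosh(\pi u/\sqrt{12})\big)\\
\text{Gaussian}&u\operatorname{erf}(u/\sqrt2)+\sqrt{2/\pi}\,e^{-u^2/2}\\
\text{arcsine on }[-\sqrt2,\sqrt2]&\frac2\pi\big(u\arcsin(u/\sqrt2)+\sqrt{2-u^2}\big)\\
\text{uniform on }[-\sqrt3,\sqrt3]&(u^2+3)/(2\sqrt3)
\end{array}
\]
The first is Vershik's limit shape of a uniformly random partition \cite{Vershik}. The third is the limit shape of Plancherel measure, found by Logan and Shepp \cite{LS} and by Vershik and Kerov \cite{VK}.
\end{example}

From now on we consider a sequence of triples $(a,b,N)$ with
\[
n:=a+b\to\infty,\qquad \rho_n:=a/n\to\rho\in(0,1),\qquad N\to\infty,
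\]
and we put $\sigma^2=\rho(1-\rho)$. Thus $\Navg\sim\sigma^2n^3/24$ and $\Nmax\sim\sigma^4n^4/24$. We write $x\ll y$ for $x/y\to0$. The {\bf occupation measure} of a function on an interval is the law of its value at a uniformly random point.

\begin{definition}\label{def:osc}
Let $\Lambda(p)=\log(1-\rho+\rho e^p)-\rho p$. For $E>0$, let $P_E$ be a solution of
\[
P''=-\Lambda'(P),\qquad \tfrac12(P')^2+\Lambda(P)=E.
\]
It is periodic. Let $T(E)$ be its period, and let $A(E)=\int_0^{T(E)}(P_E')^2$ be the area inside its orbit in the phase plane. Let $\mu_E$ be the occupation measure of $P_E'$ over one period, dilated to have variance $1$. It is symmetric, by time reversal.
\end{definition}

\begin{example}
If $b=a+1$ then $\Lambda(p)=\log\cosh(p/2)$. Before dilation, $\mu_E$ has density proportional to $(1-e^{x^2-2E})^{-1/2}$ on $|x|<\sqrt{2E}$. It moves from the arcsine law to the uniform law as $E$ goes from $0$ to $\infty$.
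\end{example}

Here is our main result. In it, $s$ denotes a positive real number.

\begin{theorem}\label{thm:shape}
Let $\lam$ be a uniformly random $(a,b)$-core of size $N$. Then $\widehat\omega_\lam$ converges in the uniform norm to the following curve. The convergence is in law in case \textup{(iv)} and in probability otherwise.
\begin{enumerate}
\item[(i)] If $N\ll n^2$, Vershik's curve $\Omega[\mathrm{logistic}]$.
\item[(ii)] If $N/n^2\to s$, the deterministic curve $\Gamma_{\rho,s}$ of Definition~\ref{def:gamma}.
\item[(iii)] If $n^2\ll N\ll n^3$, the curve $\Omega[\mathrm{Gaussian}]$.
\item[(iv)] If $N/\Navg\to s$, the curve $\Omega[\mu]$, where $\mu$ is the occupation measure of $B^\circ/\|B^\circ\|_2$ conditioned on $12\|B^\circ\|_2^2=s$. This curve is not deterministic.
\item[(v)] If $n^3\ll N\ll n^4$, the Logan--Shepp--Vershik--Kerov curve $\Omega[\mathrm{arcsine}]$.
\item[(vi)] If $N/\Nmax\to s<1$, the curve $\Omega[\mu_E]$, where $E$ is the unique solution of $A(E)/T(E)^3=s\sigma^4/12$.
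\item[(vii)] If $N/\Nmax\to1$, the parabola $\Omega[\mathrm{uniform}]$.
\end{enumerate}
In cases \textup{(v)} and \textup{(vi)}, both $\lam_1/\sqrt{2N}$ and $\ell(\lam)/\sqrt{2N}$ converge in probability to the right endpoint of the support of the limiting measure. In particular $\lam_1\sim\ell(\lam)\sim2\sqrt N$ in case \textup{(v)}.
\end{theorem}

In case (vii) we assume that a core of size $N$ exists. In the other cases this follows from the next theorem. The conditional law in (iv) is the version that is continuous in $s$, whose existence is part of the proof. Every sequence with $N\le\Nmax$ has a subsequence in one of the seven cases, so the list is complete.

\begin{theorem}\label{thm:count}
Let $\core(N)$ be the number of $(a,b)$-cores of size $N$. In case \textup{(i)} we have $\log\core(N)\sim\pi\sqrt{2N/3}$. In the next five cases,
\[
\log\frac{n^3\,\core(N)}{\Cat(a,b)}=
\begin{cases}
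\big(\beta(2s+\frac1{12})+\Xi(\beta)+o(1)\big)\,n&\text{in case \textup{(ii)}},\\[3pt]
-\big(\frac32+o(1)\big)\,\Navg/N&\text{in case \textup{(iii)}},\\[3pt]
O(1)&\text{in case \textup{(iv)}},\\[3pt]
-\big(\frac{\pi^2}6+o(1)\big)\,N/\Navg&\text{in case \textup{(v)}},\\[3pt]
-\big(\frac{3A(E)}{2T(E)}-E+o(1)\big)\,n&\text{in case \textup{(vi)}},
\end{cases}
\]
where $\beta$ and $\Xi$ are defined in Section~\ref{sec:small}.
\end{theorem}

\begin{example}
For distinct primes $p$ and $q$, the $(p,q)$-cores of size $N$ label the irreducible characters of the symmetric group $S_N$ that have defect zero at both primes \cite{JK}. Suppose that $p$ and $q$ both have order $N^\theta$. Then almost all of these characters have Vershik's shape if $\theta>\frac12$, the Gaussian shape if $\frac13<\theta<\frac12$, and the Plancherel shape if $\frac14<\theta<\frac13$. No weighting by character degrees is involved.
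\end{example}

We prove the two theorems together, one case at a time. The letters $c$ and $C$ denote positive constants, which may depend on any parameters being held fixed.

\section{Abacus diagrams and closed walks}\label{sec:abacus}

A partition is a $t$-core exactly when its set of beads is closed under subtracting $t$ \cite{JK}. Hence an $(a,b)$-core is also an $n$-core. Arrange the half-integers on an {\bf abacus} whose $n$ {\bf runners} are the classes modulo $n$. An $n$-core is determined by the largest bead on each runner, called a {\bf defining bead}. Add $n/2$ to each defining bead, and call the resulting numbers $y_i$, for $i\in\Z/n\Z$. Since $b$ is coprime to $n$, we may index them so that $y_{i+1}\equiv y_i+b \pmod n$.

The following is a form of Anderson's bijection \cite{Anderson}, combined with the size formula of Garvan, Kim and Stanton \cite{GKS}. It is equivalent to the description of the size in \cite{EvenZohar}.

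\begin{proposition}\label{p:walk}
Recording the differences $y_{i+1}-y_i$ is a bijection from $(a,b)$-cores to cyclic words with $a$ letters $+b$ and $b$ letters $-a$. Moreover
\[
\sum_iy_i=0,\qquad |\lam|=\frac1{2n}\sum_iy_i^2-\frac{n^2-1}{24}.
\]
\end{proposition}

\begin{proof}
For the empty partition the $y_i$ are $-\frac{n-1}2,\dots,\frac{n-1}2$, and both formulas hold. Adding a bead at the end of a runner changes $y_i$ to $y_i+n$. This increases $y_i^2/2n$ by $y_i+n/2$, which is the position of the new bead. Any partition arises from the empty one by adding and removing equally many beads, and its size is the resulting change in the sum of their positions. This proves the formulas.

The beads are closed under subtracting $a$ and $b$ exactly when $-a\le y_{i+1}-y_i\le b$ for all $i$, that is, when each difference is $b$ or $-a$. The differences sum to zero, so $b$ occurs $a$ times. Conversely, the partial sums of such a word represent every class modulo $n$. After subtracting their mean they lie in $\frac{n-1}2+\Z$ and sum to zero, so they come from a unique $n$-core.
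\end{proof}

\begin{example}
For the $(3,4)$-core $(3,1,1)$ the $y_i$ are $-6,-2,2,6,3,0,-3$. The size is $98/14-2=5$.
\end{example}

Under a probability measure $\PP$, let $\xi_1,\dots,\xi_n$ be independent, equal to $1$ with probability $\rho_n$ and to $0$ otherwise. Define
\[
X_i=\sum_{j\le i}(\xi_j-\rho_n),\qquad \bar X=\frac1n\sum_{i=1}^nX_i,\qquad V(X)=\frac1n\sum_{i=1}^n(X_i-\bar X)^2 .
\]
The walk is {\bf closed} if $X_n=0$. All closed walks are equally likely. Each gives a core by the rule $y_i=n(X_i-\bar X)$, and each core comes from the $n$ {\bf rotations} of one word. Define $H>0$ by
\[
H^2=\frac{2N}{n^2}+\frac{1-n^{-2}}{12}.
\]
The cores of size $N$ correspond to the event
\[
\calN=\{X_n=0,\ V(X)=H^2\}.
\]
Since $\PP(X_n=0)\asymp n^{-1/2}$, we have
\begin{equation}\label{eq:count}
n^3\,\core(N)/\Cat(a,b)\asymp n^{7/2}\,\PP(\calN).
\end{equation}

Let $m_\lam$ be the empirical measure of the $n$ numbers $X_i-\bar X$, and let $\mu_\lam$ be that of the numbers $(X_i-\bar X)/H$. Then $\mu_\lam$ has mean $0$ and variance $1$.

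\begin{lemma}\label{l:profile}
Uniformly in $u$ and $\lam$,
\begin{equation}\label{eq:profile}
\frac1n\,\omega_\lam(nu)=u+2\sum_{k\ge0}m_\lam\big((u+k+\tfrac12,\infty)\big)+O(1/n).
\end{equation}
If $N\gg n^2$, then $\widehat\omega_\lam=\Omega[\mu_\lam]+O(1/H)$ in the uniform norm.
\end{lemma}

\begin{proof}
At an integer $j$, the profile equals $j$ plus twice the number of beads greater than $j$. The beads are the numbers $y_i-n/2-kn$ with $k\ge0$, which gives \eqref{eq:profile}. The number of $k\ge0$ with $x>k+\frac12$ is within $\frac12$ of $\max(x,0)$. So the right side of \eqref{eq:profile} is $\Omega[m_\lam](u)+O(1)$. Now rescale, using $\sqrt{2N}=nH(1+O(H^{-2}))$.
\end{proof}

Probability measures with a given bound on the second moment form a weakly compact set. On it, weak convergence agrees with convergence in the Wasserstein distance $d_1$, and implies uniform convergence of $\Omega[\mu]$. So when $N\gg n^2$ it is enough to find the limit of $\mu_\lam$.

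\section{Prescribing the size exactly}\label{sec:local}

We will use the last $L$ steps of the walk to close it and to hit the exact size. This requires a local limit theorem in three dimensions, in which the arithmetic of $a$ and $b$ plays no part.

Fix $\delta_0>0$. Take a uniformly random binary word of length $L$ with $k$ ones, where $r=k/L\in[\delta_0,1-\delta_0]$. Let $S_i$ be its partial sums, and put $Y_i=S_i-ri$ and $\tau^2=r(1-r)$. With sums over $1\le i\le L$, define
\[
Z=\Big(\sum S_i,\ \sum iS_i,\ \sum\tbinom{S_i}2\Big),\qquad
W=\Big(\frac{\sum Y_i}{\tau L^{3/2}},\ \frac{\sum iY_i}{\tau L^{5/2}},\ \frac{\sum Y_i^2}{\tau^2L^2}\Big).
\]
Then $Z\in\Z^3$, and $W=W(Z)$ is an affine function of $Z$. By Donsker's theorem for sampling without replacement \cite[Theorem 24.1]{Billingsley}, the process $Y_{\lfloor Lt\rfloor}/(\tau\sqrt L)$ converges to $B$. Hence $W$ converges in law to $\Phi(B)$, where $\Phi(f)=(\int f,\int tf,\int f^2)$.

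\begin{lemma}\label{l:llt}
The vector $\Phi(B)$ has a bounded continuous density $g$. As $L\to\infty$,
\[
\tfrac12\tau^4L^6\,\PP(Z=z)=g(W(z))+o(1),
\]
uniformly in $k$ and in $z\in\Z^3$. Moreover $g(w)>0$ if $w_3>4w_1^2-12w_1w_2+12w_2^2$.
\end{lemma}

\begin{proof}
Let $\varphi=\EE e^{\sqrt{-1}\,\theta\cdot Z}$. Up to an additive constant,
\[
\theta\cdot Z=\sum(\alpha_1Y_i+\alpha_2\,iY_i+\alpha_3Y_i^2),\qquad
\alpha=(\theta_1-\tfrac12\theta_3,\ \theta_2+r\theta_3,\ \tfrac12\theta_3).
\]
The conditions $|\alpha_1|,|\alpha_2|\le\pi$ and $|\alpha_3|\le\pi/2$ describe a fundamental domain for $\theta$ modulo $2\pi\Z^3$, and we work in this domain. Put
\[
R_\ell=|\alpha_1|\ell^{3/2}+|\alpha_2|\ell^{5/2}+|\alpha_3|\ell^2 .
\]

\emph{Step 1: there is $\kappa<1$ such that $|\varphi|\le\kappa$ whenever $L$ is large and $R_L\ge1$.} Otherwise $|\varphi|\to1$ along a sequence with $L\to\infty$ on which $\alpha$ and $r$ converge.

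Suppose that $\alpha\not\to0$. Then the limit of $\theta$ is not in $2\pi\Z^3$. The event $S_4=2$ has probability bounded below. On this event, interchanges of adjacent letters among the first four can change $Z$ by $(1,1,0)$, $(1,2,0)$ and $(1,2,1)$. These vectors generate $\Z^3$. Conditioning on the remaining letters therefore bounds $|\varphi|$ away from $1$.

Suppose instead that $\alpha\to0$. Let $\ell\le L$ be least with $R_\ell\ge1$, so that $\ell\to\infty$ and $R_\ell\le6$. Condition on $S_\ell,\dots,S_L$. With probability at least $\frac34$, the number $r'=S_\ell/\ell$ is within $\ell^{-1/2}$ of $r$. The first $\ell$ letters then form a uniform word with parameters $(\alpha_1,\alpha_2+2\alpha_3(r'-r),\alpha_3)$, and for these parameters $R_\ell$ lies in $[\frac13,18]$. For $t\ne0$, the support of $t\cdot\Phi(B)$ is a nondegenerate interval, so its law is not a lattice law. By Donsker's theorem the conditional characteristic function is bounded away from $1$ in modulus, and hence so is $\varphi$.

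\emph{Step 2: $|\varphi|\le C\exp(-cR_L^{1/10})$.} Let $m=\lfloor R_L^{1/10}\rfloor$, which we may assume is large. Note that $m\le2L^{1/4}$. Mark off $m$ consecutive blocks of length $\ell=\lfloor L/m\rfloor$, and condition on all $S_i$ except those in the interiors of the blocks. By Hoeffding's inequality \cite{Hoeffding}, we have $|Y_i|\le\sqrt{mL}$ at all endpoints of blocks, outside an event of probability $2me^{-2m}$. In that case each block has a density $r'$ of ones with $|r'-r|\le4m^{3/2}L^{-1/2}=O(L^{-1/8})$.

The blocks are now independent uniform words. The one starting at time $i$ has parameters
\[
\alpha_1'=\alpha_1+i\alpha_2+2Y_i\alpha_3,\qquad\alpha_2'=\alpha_2+2(r'-r)\alpha_3,\qquad\alpha_3'=\alpha_3,
\]
where $\alpha_1'$ and $\alpha_2'$ may be reduced modulo $2\pi$. There are three possibilities.
\begin{itemize}
\item If $|\alpha_3|L^2\ge m^3$, then $|\alpha_3'|\ell^2\ge1$.
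\item If this fails and $|\alpha_2|L^{5/2}\ge m^5$, then $|\alpha_2'-\alpha_2|L^{5/2}\le8m^{9/2}$. So $\alpha_2'$ is at distance at least $|\alpha_2|/2\ge\ell^{-5/2}$ from $2\pi\Z$.
\item If both fail, then $|\alpha_1|L^{3/2}\ge m^{10}/2$ and $|\alpha_1'-\alpha_1|L^{3/2}\le m^5+2m^{7/2}$. So $\alpha_1'$ is at distance at least $|\alpha_1|/2\ge\ell^{-3/2}$ from $2\pi\Z$.
\end{itemize}
Thus Step 1, with $\delta_0/2$ in place of $\delta_0$, applies to every block. We get $|\varphi|\le\kappa^m+2me^{-2m}$.

\emph{Step 3.} In the Fourier inversion formula for $\PP(Z=z)$, substitute $t=(\tau L^{3/2}\alpha_1,\tau L^{5/2}\alpha_2,\tau^2L^2\alpha_3)$. Then $d\theta=2\tau^{-4}L^{-6}dt$. By Step 2 and dominated convergence, the characteristic function of $W$, restricted to the domain, converges in $L^1(\R^3)$ to that of $\Phi(B)$. This proves everything except positivity.

The quadratic form in the statement is the squared $L^2$ norm of the linear function with moments $w_1,w_2$. So if $w_3$ exceeds it, then $w=\Phi(f)$ for some nonzero continuous $f$ with $f(0)=f(1)=0$. The functions $1,t,f$ are linearly independent. Hence the derivative of $\Phi$ at $f$ is invertible on the span of some three of the functions $\sin(j\pi t)$. Write $B=B_1+B_2$ and $f=f_1+f_2$, where the first summands are the orthogonal projections onto this span. Then $B_1$ is a nondegenerate Gaussian vector independent of $B_2$. With positive probability $B_2$ is uniformly close to $f_2$. For such $B_2$, the inverse function theorem shows that the conditional law of $\Phi(B)$ dominates a fixed multiple of Lebesgue measure on a fixed neighborhood of $w$. So $g(w)>0$.
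\end{proof}

We return to the walk $X$. Let $L\ge c\sqrt n$, and call $X_0,\dots,X_{n-L}$ the {\bf prefix}. Fix a prefix and put $x=X_{n-L}$. Conditioned on $X_n=0$, the last $L$ letters form a uniform word with $r=\rho_n-x/L$. Let $\widetilde X$ be the prefix extended linearly to $\widetilde X_n=0$, and put
\[
y=-\frac1n\sum_{i=1}^n\widetilde X_i,\qquad D=n\big(H^2-V(\widetilde X)\big).
\]
Since $X_{n-L+i}=x(1-i/L)+Y_i$, expanding $V(X)$ shows that $V(X)=H^2$ exactly when $W_3=F(W_1,W_2)$, where
\begin{equation}\label{eq:F}
F(w_1,w_2)=\frac D{\tau^2L^2}-\frac{2(x+y)w_1-2xw_2}{\tau\sqrt L}+\frac Ln\,w_1^2 .
\end{equation}

In terms of $Z$, Proposition~\ref{p:walk} gives $|\lam|=nZ_3-aZ_2+Q(Z_1)$, where $Q$ is a quadratic polynomial with leading coefficient $-\frac12$. It is integral at two consecutive attained values of $Z_1$, and so at all integers. Hence, for each integer $z_1$, the equation $|\lam|=N$ has an integer solution $z_3$ exactly when $z_2$ lies in one class modulo $n$. Call the corresponding points $(w_1,w_2)$ {\bf admissible}. They have spacing $1/(\tau L^{3/2})$ in $w_1$, and for each $w_1$ they have spacing $n/(\tau L^{5/2})=o(1)$ in $w_2$.

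Suppose that the coefficients of $F$ are bounded, and let $\mathcal K\subset\R^2$ be a fixed box. Summing Lemma~\ref{l:llt} over admissible points gives
\begin{multline}\label{eq:riemann}
\PP\big(V(X)=H^2,\ (W_1,W_2)\in\mathcal K\ \big|\ \text{prefix},\ X_n=0\big)\\
=\frac2{\tau^2nL^2}\Big(\iint_{\mathcal K}g\big(w_1,w_2,F(w_1,w_2)\big)\,dw_1dw_2+o(1)\Big).
\end{multline}

\begin{proposition}\label{p:close}
Fix $0<\e\le\frac12$ and $K\ge1$. The following hold for large $n$, uniformly in the prefix.
\begin{enumerate}
\item[(a)] If $L=\lfloor\e n\rfloor$, then $\PP(\calN,\ |\bar X|\le KH\mid\textup{prefix})\le C(H^2/n)\,n^{-7/2}$.
\item[(b)] Suppose that $H\ll\sqrt n$ and $L=\lceil H\sqrt n\,\rceil$. If
\[
\sum_{i\le n-L}X_i^2\le(1-\e)nH^2\quad\text{and}\quad x^2\le\e L/4,
\]
then $\PP(\calN\mid\textup{prefix})\ge c\,n^{-7/2}$.
\item[(c)] Suppose that $\sqrt n\ll H\le n$ and $L=\lfloor\e n\rfloor$. If
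\[
|x|\le K\sqrt n,\quad H/K\le|y|\le KH\quad\text{and}\quad|D|\le KHn^{3/2},
\]
then $\PP(\calN\mid\textup{prefix})\ge c(\sqrt n/H)\,n^{-7/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given the prefix, $X_n=0$ has probability at most $CL^{-1/2}$. It has probability at least $cL^{-1/2}$ if $x=O(\sqrt L)$.

(a) Take $\delta_0=\frac12\min(\rho,1-\rho)$. If $r\notin[\delta_0,1-\delta_0]$, then $X_n=0$ has exponentially small probability. Otherwise, given $X_n=0$, each value of $Z$ has probability $O(n^{-6})$. On the event in question $\sum|X_i|=O(nH)$. So there are $O(nH)$ choices of $z_1$, and $z_2$ lies in an interval of length $O(n^2H)$ and in a given class modulo $n$. The probability is therefore $O(n^{-1/2}\cdot n^2H^2\cdot n^{-6})$.

(b) The hypotheses give $\e L^2/2\le D\le L^2$ and $|y|\le H\le\sqrt L$. So $F$ has bounded coefficients and $F(0,0)\ge\e/2$. By Lemma~\ref{l:llt}, the integrand of \eqref{eq:riemann} is bounded below on a small fixed box about the origin. The probability is at least $cn^{-1}L^{-5/2}\ge cn^{-7/2}$.

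(c) Write $F=-\frac{2y}{\tau\sqrt L}(w_1-w^*)+F_0$, where $w^*=D/(2y\tau L^{3/2})$. Both $w^*$ and the coefficients of $F_0$ are bounded. Choose a constant $C_0$ so large that, for $|w_1-w^*|\le1$ and $|w_2|\le1$, we have $|F_0|\le C_0$ and $g$ is bounded below on $C_0\le w_3\le4C_0$. The first term of $F$ lies in $[2C_0,3C_0]$ on an interval of values $w_1$ that is near $w^*$ and has length of order $\sqrt n/H$. With $|w_2|\le1$, this gives at least $c(n^2/H)n^{3/2}$ admissible points. Given $X_n=0$, each has probability at least $cn^{-6}$.
\end{proof}

\section{Small cores}\label{sec:small}

\begin{proof}[Proof of Theorems~\ref{thm:shape} and~\ref{thm:count} in case \textup{(i)}]
Let $p(N)$ be the number of partitions of $N$, so that $\log p(N)\sim\pi\sqrt{2N/3}$. By the large deviation principle of Dembo, Vershik and Zeitouni \cite{DVZ}, for each $\delta>0$ at most $e^{-c\sqrt N}p(N)$ partitions have $\widehat\omega_\lam$ at distance more than $\delta$ from Vershik's curve. So it is enough to show that $\core(N)\ge e^{-o(\sqrt N)}p(N)$.

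Given $\e>0$, choose $K\ge1$ so that at least half of all partitions of $N$ have at most $\e N$ boxes outside the corner square of side $\lfloor K\sqrt N\rfloor$. This is possible by the limit shape theorem. Delete these boxes. Then restore the size to $N$ by inserting parts equal to $\lfloor K\sqrt N\rfloor$ and at most one smaller part. All hooks of the result have length $O(\sqrt N)=o(n)$, so it is an $(a,b)$-core. The deleted boxes form two partitions of size at most $\e N$, and these together with the result determine the original. Hence $\core(N)\ge e^{-C\sqrt{\e N}}p(N)$ for large $N$, with $C$ absolute.
\end{proof}

We treat case (iii) before case (ii). Its upper bound uses the martingale method of Donsker and Varadhan \cite{DV}. All of our remaining lower bounds use the following change of measure: if a set of prefixes has $\QQ$-probability at least $\frac12$, and $\log(d\QQ/d\PP)\le R$ on it, then it has $\PP$-probability at least $\frac12e^{-R}$.

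\begin{proof}[Proof in case \textup{(iii)}]
Here $H\to\infty$ and $M:=n/H^2\to\infty$. Note that $\sigma^2M/8\sim\frac32\Navg/N$.

\emph{Lower bound.} Let $L$ be as in Proposition~\ref{p:close}(b), and put $H_1^2=(1-2\e)H^2$ for a small $\e$. In this paragraph $\Lambda$ and $\sigma$ are computed with $\rho_n$. Define $\QQ$ by multiplying the probability of a step $\Delta$ from $X_i$ by $e^{p_i\Delta-\Lambda(p_i)}$, where $p_i=-X_i/(2H_1^2)$. The mean step is then $\Lambda'(p_i)=\sigma^2p_i+O(p_i^2)$. It points toward the origin, and it exceeds $4/H$ in absolute value once $|X_i|/H$ exceeds a constant. Therefore
\[
\EE_\QQ[\cosh(X_{i+1}/H)\mid X_i]\le(1-H^{-2})\cosh(X_i/H)+CH^{-2},
\]
and $\EE_\QQ\cosh(X_i/H)\le C$ for all $i$.

The conditional mean of $X_{i+1}^2-X_i^2$ is
\[
\sigma^2(1-X_i^2/H_1^2)+O(|X_i|/H^2+|X_i|^3/H^4).
\]
Sum over the prefix. The martingale part has standard deviation $O(H\sqrt n)=o(n)$, the error terms have total mean $O(n/H)$, and $\EE_\QQ x^2=O(H^2)=o(L)$. So $\sum X_i^2\sim nH_1^2$ in $\QQ$-probability, and the hypotheses of Proposition~\ref{p:close}(b) hold with $\QQ$-probability tending to $1$. Up to a martingale of variance $O(M)$, the quantity $\log(d\QQ/d\PP)$ equals
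\[
\sum\big(p_i\Lambda'(p_i)-\Lambda(p_i)\big)=\sum\big(\tfrac12\sigma^2p_i^2+O(|p_i|^3)\big)\sim\frac{\sigma^2n}{8H_1^2}
\]
in $\QQ$-probability. As $\e$ is arbitrary,
\begin{equation}\label{eq:lower3}
n^{7/2}\,\PP(\calN)\ge\exp\big(-\sigma^2M/8-o(M)\big).
\end{equation}

\emph{Upper bound.} For a probability measure $\nu$, let $J(\nu)$ be the supremum of $\int(\psi'-\psi^2)\,d\nu$ over smooth, compactly supported $\psi$. Suppose that $\nu$ has mean $m$ and variance $v\le1$. By truncation we may use $\psi(u)=\frac12(u-m)+t\chi(u)$, for any smooth, compactly supported $\chi$. This gives
\[
J(\nu)\ge\frac12-\frac v4+t\int\big(\chi'-(u-m)\chi\big)\,d\nu-t^2\int\chi^2\,d\nu .
\]
Hence $J(\nu)\ge\frac14$. Equality forces the coefficient of $t$ to vanish for every $\chi$, which is Stein's characterization of the Gaussian law with mean $m$ and variance $1$.

Given $\psi$, let $G$ be a primitive of $-\psi$. It is bounded, and Taylor's theorem gives
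\[
\log\EE\big[e^{G(X_{i+1}/H)-G(X_i/H)}\,\big|\,X_i\big]=-\frac{\sigma^2}{2H^2}(\psi'-\psi^2)(X_i/H)+o(H^{-2}).
\]
Now take $L=\lfloor\e n\rfloor$. Markov's inequality for the associated exponential martingale yields
\begin{equation}\label{eq:DV}
\PP\Big(\frac1n\sum_{i<n-L}(\psi'-\psi^2)(X_i/H)\ge t\Big)\le\exp\big(-\sigma^2Mt/2+o(M)\big).
\end{equation}

Let $\mathcal C$ be a closed set of measures with mean $0$ and variance at most $1$, and suppose that $J>t$ on $\mathcal C$. The translates of its members by at most $2$ form a compact set. So there are finitely many $\psi_j$ and a $\delta>0$ such that each such translate $\nu$ has $\int(\psi_j'-\psi_j^2)\,d\nu>t+\delta$ for some $j$.

By Chebyshev's inequality, at least $\frac34$ of the rotations of a walk in $\calN$ have $|\bar X|\le2H$. If also $\mu_\lam\in\mathcal C$, then the empirical measure of the $X_i/H$ is one of these translates. For small enough $\e$, the prefix then lies in the event \eqref{eq:DV} for some $\psi_j$. Proposition~\ref{p:close}(a) gives
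\[
n^{7/2}\,\PP(\calN,\ \mu_\lam\in\mathcal C)\le\exp\big(-\sigma^2Mt/2+o(M)\big).
\]
Any $t<\frac14$ is allowed, which with \eqref{eq:count} and \eqref{eq:lower3} gives the count. If $\mathcal C$ omits the Gaussian law, then some $t>\frac14$ is allowed, because $J$ is lower semicontinuous and $\mathcal C$ is compact. Comparison with \eqref{eq:lower3} then gives $\PP(\mu_\lam\in\mathcal C\mid\calN)\to0$.
\end{proof}

In case (ii) the walk stays at bounded height, and the Gaussian law is replaced by the equilibrium of a discrete chain. For $\beta>0$ and $x\in\R$, let
\[
\zeta_j(x)=\EE\exp\Big(-\beta\sum_{0\le i<j}X_i^2\Big),
\]
for the walk with parameter $\rho$ started at $X_0=x$. Put $q_j(x)=\zeta_j(x+1)/\zeta_j(x)$. Then $q_0=1$, and conditioning on the first step gives
\begin{equation}\label{eq:riccati}
q_{j+1}(x)=e^{-\beta(2x+1)}\,\frac{1-\rho+\rho\,q_j(x+1-\rho)}{\rho+(1-\rho)/q_j(x-\rho)} .
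\end{equation}
Given a positive function $q$, a {\bf $q$-step} from $x$ goes to $x+1-\rho$ or to $x-\rho$, with probabilities in the ratio $\rho\,q(x-\rho):(1-\rho)$.

\begin{lemma}\label{l:chain}
The limit $q=\lim q_j$ exists, is positive, and is continuous in $(x,\beta,\rho)$. The chain of $q$-steps satisfies $\EE e^{|X_i|}\le Ce^{|X_0|}$. Two independent copies started at $x$ and at $x'\in x+\Z$ fail to meet by time $j$ with probability at most $C(e^{|x|}+e^{|x'|})e^{-cj}$. The constants are locally uniform in $(\beta,\rho)$.
\end{lemma}

\begin{proof}
By \eqref{eq:riccati},
\[
q_{j+1}(x)\le\rho^{-1}e^{-\beta(2x+1)}\max\big(1,q_j(x+1-\rho)\big).
\]
By induction, $q_j\le1$ on a half-line $[x_0,\infty)$ that does not depend on $j$. So $q_j(x)\le Ce^{-2\beta x}$ there for $j\ge1$. Iterating the inequality also bounds $q_j$ on compact sets, uniformly in $j$. The same argument bounds $1/q_j$, with $x$ tending to $-\infty$.

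Thus for $j\ge1$, a $q_j$-step from a distant point goes toward the origin with probability near $1$. This gives $\EE[e^{|X_{i+1}|}\mid X_i]\le\kappa e^{|X_i|}+C$ with $\kappa<1$. So two independent copies return together to a fixed bounded interval after times with geometric tails. From that interval they meet within a bounded time with probability bounded below, since the upper one may step down while the lower one steps up. This proves both estimates for any sequence of such steps.

Weight the walk from $x$ by $\exp(-\beta\sum_{i<j}X_i^2)$. The weighted walk takes a $q_{j-1}$-step, then a $q_{j-2}$-step, and so on, and the mean of $\zeta_k(X_j)$ for this walk is $\zeta_{j+k}(x)/\zeta_j(x)$. By the bounds on $q_k$, the maximum of $\zeta_k$ on a coset of $\Z$ is comparable to its value at any bounded point of that coset. It is therefore comparable to this mean. Coupling the weighted walks from $x$ and $x+1$ now gives $q_{j+k}(x)/q_j(x)=1+O(e^{-cj})$, uniformly in $k$ and locally uniformly in $(x,\beta,\rho)$. So $q$ exists and is continuous. It inherits the bounds on the $q_j$, and hence both estimates.
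\end{proof}

Define a positive continuous function $\psi$ by $\psi(x+1)=q(x)\psi(x)$ and $\sum_{k\in\Z}\psi(x+k)=1$. The limit of \eqref{eq:riccati} says that
\[
\gamma(x)=e^{-\beta x^2}\,\frac{\rho\,\psi(x+1-\rho)+(1-\rho)\psi(x-\rho)}{\psi(x)}
\]
has period $1$. Put $\Xi(\beta)=\int_0^1\log\gamma$.

Start the chain of $q$-steps at a bounded point of $\theta+j\rho+\Z$, and run it for $j$ steps. By Lemma~\ref{l:chain}, the law of its final position converges as $j\to\infty$ to a law $\nu_\theta$ on $\theta+\Z$, which is weakly continuous in $(\theta,\beta,\rho)$. Put
\[
m_\beta=\int_0^1\nu_\theta\,d\theta,\qquad v(\beta)=\int x^2\,dm_\beta(x).
\]
The functions $v$ and $\Xi$ are continuous.

\begin{definition}\label{def:gamma}
Given $s>0$, let $\beta$ be the largest solution of $v(\beta)=2s+\frac1{12}$. (We show below that it exists.) Define $\Gamma_{\rho,s}$ by
\[
\sqrt{2s}\;\Gamma_{\rho,s}\big(u/\sqrt{2s}\big)=u+2\sum_{k\ge0}m_\beta\big((u+k+\tfrac12,\infty)\big).
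\]
\end{definition}

\begin{proof}[Proof in case \textup{(ii)}]
Here $H^2\to2s+\frac1{12}$. For now let $\beta>0$ be arbitrary, and let $\QQ$ be the law of the chain of $q$-steps with parameter $\rho_n$, from a bounded starting point. The positions $X_0,\dots,X_{n-1}$ are equally spaced modulo $1$, because $a$ is coprime to $n$. So for paths of $j=n-o(n)$ steps with bounded endpoints,
\begin{equation}\label{eq:doob}
\frac{d\QQ}{d\PP}=\frac{\psi(X_j)}{\psi(X_0)}\prod_{i<j}\frac{e^{-\beta X_i^2}}{\gamma(X_i)}=\exp\Big(-\beta\sum_{i<j}X_i^2-n\,\Xi(\beta)+o(n)\Big).
\end{equation}

Let $h$ be bounded and continuous. By equal spacing and Lemma~\ref{l:chain}, the $\QQ$-mean of $\frac1n\sum h(X_i)$ tends to $\int h\,dm_\beta$. The coupling estimate also bounds the $i$-th martingale difference of $\sum h(X_i)$ by $C(1+|X_{i-1}|)$. Azuma's inequality with these predictable bounds gives, for fixed $\delta$ and $K$,
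\begin{equation}\label{eq:azuma}
\QQ\Big(\Big|\frac1n\sum h(X_i)-\int h\,dm_\beta\Big|>\delta,\ \ \sum X_i^2\le Kn\Big)\le Ce^{-cn}.
\end{equation}
With the exponential moment bound, this shows that $\frac1n\sum X_i^2\to v(\beta)$ in $\QQ$-probability. Hence, by \eqref{eq:doob}, the paths with bounded endpoint and $\sum X_i^2=(v(\beta)+o(1))n$ have $\PP$-probability at least
\begin{equation}\label{eq:lower2}
\exp\big(n(\beta v(\beta)+\Xi(\beta))-o(n)\big).
\end{equation}
In particular $\beta v(\beta)+\Xi(\beta)\le0$.

We can now justify Definition~\ref{def:gamma}. The unique path that stays in $[-\frac12,\frac12)$ is closed, has $\PP$-probability at least $2^{-n}$, and has $\sum X_i^2\sim n/12$. By \eqref{eq:doob}, $\beta/12+\Xi(\beta)\ge-\log2$. So $v(\beta)\le\frac1{12}+(\log2)/\beta$. Next, the walk stays in $[-R,R]$ with probability at least $e^{-Cn/R^2}$ for large $R$. By \eqref{eq:doob}, $\Xi(\beta)\ge-\beta R^2-C/R^2$, so $\Xi(\beta)\to0$ as $\beta\to0$. For each fixed $K$, on the other hand, $\PP(\sum X_i^2\le Kn)\le e^{-cn}$. Indeed, from any starting point, a block of $j$ steps contributes at least a constant times $j^2$ with probability at least $\frac12$, and $j$ may be taken large. So \eqref{eq:lower2} forces $v(\beta)\to\infty$ as $\beta\to0$. The $\beta$ of Definition~\ref{def:gamma} therefore exists, and we now fix it.

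For $\beta'>\beta$ we have $v(\beta')<2s+\frac1{12}$. So the prefixes counted by \eqref{eq:lower2} for $\beta'$ satisfy Proposition~\ref{p:close}(b) for some $\e$. Letting $\beta'$ decrease to $\beta$ gives
\[
\PP(\calN)\ge\exp\big(n(\beta H^2+\Xi(\beta))-o(n)\big).
\]

Conversely, represent a core of size $N$ by its centered walk $X_i-\bar X$, rotated to start in $[-H,H]$. The starting point lies in $\frac1{2n}\Z$, so it takes $O(n)$ values. By \eqref{eq:doob}, each such walk has $d\PP/d\QQ=\exp(n(\beta H^2+\Xi(\beta))+o(n))$. This gives the matching upper bound for $\PP(\calN)$. With \eqref{eq:azuma}, it also shows that $m_\lam\to m_\beta$ weakly in probability. The measure $m_\beta$ has no atoms, being uniform modulo $1$, and the second moments of $m_\lam$ are bounded. So \eqref{eq:profile} gives $\widehat\omega_\lam\to\Gamma_{\rho,s}$ pointwise. The convergence is uniform because these functions are $1$-Lipschitz and $\widehat\omega_\lam(u)-|u|$ is unimodal with integral $1$.
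\end{proof}

\section{Cores of typical size}\label{sec:typical}

If the size is not prescribed, Donsker's theorem and Lemma~\ref{l:profile} show at once that the limit shape is given by the occupation measure of $B^\circ/\|B^\circ\|_2$. We must show that this survives conditioning on one value of the size.

\begin{proof}[Proof in case \textup{(iv)}]
Here $H^2/(\sigma^2n)\to s/12$. At least $\frac34$ of the rotations of a walk in $\calN$ have $|\bar X|\le2H$, so Proposition~\ref{p:close}(a) gives $\PP(\calN)=O(n^{-7/2})$.

Let $\Psi$ be a bounded function of measures that is Lipschitz for $d_1$. Choose an even, compactly supported Lipschitz function $\chi\ge0$ that equals $1$ on $[-2,2]$. For a measure $\nu$ with mean $m$ and centered translate $\nu^\circ$, put
\[
\Theta(\nu)=\Psi(\nu^\circ)\,\chi(m)\Big/\max\Big(\tfrac12,\int\chi\,d\nu^\circ\Big).
\]
This function is again bounded and Lipschitz. Let $\nu$ be the empirical measure of the $X_i/H$. For a walk in $\calN$, the average of $\Theta(\nu)$ over its rotations is $\Psi(\mu_\lam)$.

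Take $L=\lfloor\e n\rfloor$, and let $\nu_\e$ be the empirical measure of the $X_i/H$ in the prefix. On $\calN$ we have $d_1(\nu,\nu_\e)=O(\sqrt\e)$ by Cauchy--Schwarz. Therefore
\begin{equation}\label{eq:typical}
n^{7/2}\,\EE[\Psi(\mu_\lam);\calN]=\EE\big[\Theta(\nu_\e)\,n^{7/2}\,\PP(\calN\mid\text{prefix})\big]+O(\sqrt\e),
\end{equation}
with a constant independent of $\e$.

If $\Theta(\nu_\e)\ne0$, then $\bar X=O(H)$ on $\calN$. So the integrand on the right is bounded, by Proposition~\ref{p:close}(a). Suppose in addition that the rescaled prefix $X_{nt}/H$ is bounded. Then so are the coefficients of $F$ and, on $\calN$, the point $(W_1,W_2)$. By \eqref{eq:riemann} and the local limit theorem for the binomial distribution, the integrand converges whenever the rescaled prefix converges uniformly. Donsker's theorem now shows that the expectation on the right converges.

Letting $\e\to0$, we find that the left side of \eqref{eq:typical} has a limit $h(\Psi,s)$. This holds along every sequence with $N/\Navg\to s$, so the convergence is locally uniform in $s$ and $h$ is continuous in $s$. Now sum over all $N$ with $N/\Navg$ in an interval, and apply Donsker's theorem to the closed walk. We see that $h(\Psi,s)$ is a fixed positive multiple of the density of the measure
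\[
\EE\big[\Psi(\mu);\ 12\|B^\circ\|_2^2\in ds\big],
\]
where $\mu$ is the occupation measure of $B^\circ/\|B^\circ\|_2$.

Finally, let $f$ be any continuous function of variance $1$ that vanishes at $0$ and on $[1-\e,1]$. With probability bounded below, the rescaled prefix is uniformly close to $(1-\e)f$. Then $F(0,0)$ is bounded below, so $\PP(\calN\mid\text{prefix})\ge cn^{-7/2}$ by \eqref{eq:riemann}. Hence $h(1,s)>0$. This gives the count, and shows that $\EE[\Psi(\mu_\lam)\mid\calN]\to h(\Psi,s)/h(1,s)$, which is the stated conditional law. For these prefixes $\mu_\lam$ is within $O(\sqrt\e)$ of the centered occupation measure of $f$. As $f$ and $\e$ are arbitrary, the limit is not deterministic.
\end{proof}

\section{Large cores}\label{sec:large}

Now suppose that $M:=H^2/n\to\infty$ and $H/n\to\eta\ge0$. In case (v) we have $\eta=0$, and in case (vi) we have $\eta^2=s\sigma^4/12$. Let $\Lambda^*$ be the Legendre transform of $\Lambda$. It is bounded on $[-\rho,1-\rho]$, infinite elsewhere, and satisfies $\Lambda^*(x)\ge2x^2$. For absolutely continuous $f$, define
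\[
I(f)=\eta^{-2}\int\Lambda^*(\eta f')\quad(\eta>0),\qquad I(f)=\frac1{2\sigma^2}\int(f')^2\quad(\eta=0),
\]
and put $I(f)=\infty$ for other $f$.

Mogulskii's theorem \cite{Mogulskii} states that the polygonal path $X_{nt}/H$ satisfies a large deviation principle in the uniform norm, with speed $M$ and good rate function $I$. It is stated for a fixed step distribution, but it applies equally when $\rho_n\to\rho$. Indeed, the two walks can be coupled so that their difference has independent, bounded, centered steps of variance $o(1)$. By Bennett's inequality that difference is negligible at speed $M$.

Call $f$ a {\bf loop} if $f(0)=f(1)$.

\begin{lemma}\label{l:loop}
In cases \textup{(v)} and \textup{(vi)}, the functional $I$ has a unique minimizer $f_*$ among loops of variance $1$, up to rotation and adding a constant.

In case \textup{(v)} it is $\sqrt2\cos(2\pi t)$, whose occupation measure is the arcsine law, and $I(f_*)=2\pi^2/\sigma^2$.

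In case \textup{(vi)} there is a unique $E$ with $A(E)/T(E)^3=\eta^2$. The centered occupation measure of $f_*$ is $\mu_E$, and $\eta^2I(f_*)=3A(E)/(2T(E))-E$.
\end{lemma}

\begin{proof}
Case (v) is Wirtinger's inequality.

For case (vi) we use a theorem of Schaaf \cite{Schaaf}: if $G(0)=0$, $G'>0$ and $5(G'')^2>3G'G'''$ everywhere, then the period of $P''=-G(P)$ increases strictly with the energy. Take $G=\Lambda'$, and write $w=\Lambda''\in(0,\frac14]$. Then $(G'')^2=w^2(1-4w)$ and $G'''=w(1-6w)$, so
\[
5(G'')^2-3G'G'''=2w^2(1-w)>0 .
\]
Thus $T(E)$ increases strictly, from the limit $2\pi/\sigma$ at $E=0$.

For $\beta>0$, consider $\int\Lambda^*(\phi')-\frac\beta2\int\phi^2$ on loops $\phi$ of mean zero. A minimizer $\phi$ exists, by compactness and lower semicontinuity. For any other such loop $\phi_1$ we have $-\int\phi_1^2\le\int\phi^2-2\int\phi\phi_1$, with equality at $\phi_1=\phi$. So $\phi$ also minimizes
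\[
\phi_1\longmapsto\int\Lambda^*(\phi_1')-\beta\int\phi\phi_1=\int\big(\Lambda^*(\phi_1')-p\,\phi_1'\big).
\]
Here $p$ is the primitive of $-\beta\phi$ for which $\int\Lambda'(p)=0$. Minimizing pointwise gives $\phi'=\Lambda'(p)$, and hence $p''=-\beta\Lambda'(p)$.

If $\beta>4\pi^2/\sigma^2$, then a small cosine makes the functional negative, so $\phi\ne0$. Then $p(t)=P_E(\sqrt\beta\,t+t_0)$ for some $E$, with $\sqrt\beta=kT(E)$ for an integer $k\ge1$. If $k\ge2$, the loop $k\phi(t/k)$ has the same value of $\int\Lambda^*(\phi')$ and a larger norm, which is impossible. So $k=1$. Since $T$ is injective, it follows that for every $E>0$ the loop
\[
\phi_E(t)=-P_E'(T(E)t)\big/T(E)
\]
is the unique minimizer for $\beta=T(E)^2$, up to rotation. In particular it is the unique minimizer of $\int\Lambda^*(\phi')$ among loops with its own variance, which is $A(E)/T(E)^3$.

This variance is continuous in $E$ and tends to $0$ as $E\to0$. The triangular loop with slopes $1-\rho$ and $-\rho$ has variance $\sigma^4/12$, and $\Lambda^*$ is bounded on its domain. So for large $\beta$ the variance of the minimizer exceeds $\eta^2$. Hence some $\phi_E$ has variance $\eta^2$, and $f_*=\phi_E/\eta$. The value $E$ is unique because the maximal slope of $\phi_E$ increases strictly with $E$.

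It remains to compute $\eta^2I(f_*)$, which is the average of $P\Lambda'(P)-\Lambda(P)$ over a period of $P=P_E$. The average of $P\Lambda'(P)=-PP''$ is $A/T$, and the average of $\Lambda(P)$ is $E-A/(2T)$.
\end{proof}

\begin{proof}[Proof in cases \textup{(v)} and \textup{(vi)}]
Put $I_*=I(f_*)$ and $L=\lfloor\e n\rfloor$.

\emph{Lower bound.} Rotate $f_*$ to start at its maximum, and translate it to start at $0$. Compress it into $[0,1-\e]$, extend it by zero, and multiply by a constant to restore variance $1$. The resulting loop $f$ has nonzero mean, and $I(f)\to I_*$ as $\e\to0$. For small $\e$, the slopes $\eta f'$ lie in a compact subset of $(-\rho,1-\rho)$.

Let $\QQ$ make the $\xi_i$ independent, with $\EE_\QQ X_i=Hf(i/n)$. By Kolmogorov's inequality, $\max_i|X_i-Hf(i/n)|=O(\sqrt n)$ with $\QQ$-probability at least $\frac34$. On that event the hypotheses of Proposition~\ref{p:close}(c) hold for some $K$. The variable $\log(d\QQ/d\PP)$ has $\QQ$-mean $(I(f)+o(1))M$ and variance $O(M)$. Hence
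\begin{equation}\label{eq:lower5}
n^{7/2}\,\PP(\calN)\ge\exp\big(-I_*M-o(M)\big).
\end{equation}

\emph{Upper bound.} We must choose a rotation for which the last $L$ steps matter little. For a walk in $\calN$, Markov's inequality shows that each of the conditions
\[
|\bar X|\le2H,\qquad\sum_{i>n-L}(X_i-\bar X)^2\le4LH^2,\qquad|X_{n-L}|\le\frac4n\sum_{i\in\Z/n\Z}|X_{i+L}-X_i|
\]
fails for at most a quarter of its rotations. For small $\e$, at least one eighth of the rotations therefore satisfy all three and attain their maximum and minimum in the prefix. For these, Cauchy--Schwarz shows that the rescaled prefix $f(t)=X_{nt}/H$ on $[0,1-\e]$ satisfies
\begin{equation}\label{eq:G}
|\operatorname{Var}(f)-1|\le C\sqrt\e,\qquad|f(1-\e)|\le4\int_0^{1-2\e}|f(t+\e)-f(t)|\,dt+C\sqrt\e
\end{equation}
for large $n$, with $C$ absolute. Also, the mean of $f$ is within $C\sqrt\e$ of $\bar X/H$, and its centered occupation measure is within $C\sqrt\e$ of $\mu_\lam$ in $d_1$.

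Fix $\delta\ge0$. Call a path {\bf $\delta$-bad} if, after centering, its occupation measure, maximum or minimum is at distance at least $\delta$ from that of the centered $f_*$. Let $G_\e$ be the closed set of $(\delta/2)$-bad paths on $[0,1-\e]$ that start at $0$ and satisfy \eqref{eq:G}. For small $\e$, Proposition~\ref{p:close}(a) and Mogulskii's theorem give
\[
n^{7/2}\,\PP(\calN,\ X/H\text{ is $\delta$-bad})\le\exp\Big(-M\inf_{G_\e}I+o(M)\Big).
\]

Suppose that $f_\e\in G_\e$ and that $I(f_\e)$ stays bounded along a sequence $\e\to0$. Extend each $f_\e$ by a constant to $[0,1]$. These functions are uniformly H\"older of exponent $\frac12$, so a subsequence converges uniformly. By \eqref{eq:G}, the limit is a $(\delta/2)$-bad loop of variance $1$. By lower semicontinuity and Lemma~\ref{l:loop}, $\liminf_{\e\to0}\inf_{G_\e}I$ is at least $I_*$, and it is strictly larger if $\delta>0$.

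Compare this with \eqref{eq:lower5}. The case $\delta=0$ gives $\log(n^{7/2}\PP(\calN))\sim-I_*M$, which is the stated count. The case $\delta>0$ gives the convergence of $\mu_\lam$ and of the extreme values of $y_i/(nH)$. The last assertion of Theorem~\ref{thm:shape} follows, since $\lam_1=\max y_i-\frac{n-1}2$ and $\ell(\lam)=-\min y_i-\frac{n-1}2$.
\end{proof}

\begin{remark}
This explains why the Plancherel curve appears. The cheapest way for a closed walk to acquire a large variance is to follow one period of a cosine, and the values of a cosine obey the arcsine law.
\end{remark}

\begin{proof}[Proof in case \textup{(vii)}]
Take any cores of the given sizes. Every subsequential limit $\phi$ of the Lipschitz paths $X_{nt}/n$ is a loop of variance $\sigma^4/12$ with slopes in $[-\rho,1-\rho]$. It crosses each interval of its range both upward and downward. So its occupation measure dominates $\frac1{1-\rho}+\frac1\rho=\sigma^{-2}$ times Lebesgue measure on that range. Its quantile function $Q$ is therefore $\sigma^2$-Lipschitz, and
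\[
\operatorname{Var}(\phi)=\frac12\iint\big(Q(t)-Q(t')\big)^2\,dt\,dt'\le\frac{\sigma^4}{12}.
\]
Equality forces $Q$ to be linear, so the occupation measure is uniform.
\end{proof}

\section{Further questions}\label{sec:questions}

Our results assume that $a$ and $b$ are comparable, they count cores only to logarithmic accuracy, and they do not treat self-conjugate cores. We end with some problems in these directions.

\begin{question}
Self-conjugate $(a,b)$-cores are the type $C$ objects of \cite{AHJ}, and they have the same average size as all $(a,b)$-cores \cite{CHW}. They correspond to walks with a reflection symmetry. We expect every deterministic curve in Theorem~\ref{thm:shape} to be unchanged for them, and the random curve of case (iv) to be different. Is this so?
\end{question}

\begin{question}
What is the analogue of Theorem~\ref{thm:shape} when $a\to\infty$ and $a/b\to0$? In case (vi), the natural guess replaces $\Lambda(p)$ by $e^p-1-p$.
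\end{question}

\begin{question}
Can Theorem~\ref{thm:count} be sharpened to an asymptotic formula that is uniform in $N$, as in \cite{Tyler} for one modulus? Do the function $\Xi$ and the curve $\Gamma_{\rho,s}$ have closed forms?
\end{question}

\begin{question}
The length and skew length statistics of \cite{AHJ} generate the rational $q,t$-Catalan numbers. What is the limit shape when cores are weighted by these two statistics, with $q$ and $t$ near $1$? How does the symmetry between $q$ and $t$ act on the variational problem that replaces Lemma~\ref{l:loop}?
\end{question}

\begin{thebibliography}{99}

\bibitem{Anderson} J.~Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, \emph{Discrete Math.} 248 (2002), 237--243.

\bibitem{Anderson2} J.~Anderson, An asymptotic formula for the $t$-core partition function and a conjecture of Stanton, \emph{J. Number Theory} 128 (2008), 2591--2615.

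\bibitem{AHJ} D.~Armstrong, C.~R.~H.~Hanusa and B.~C.~Jones, Results and conjectures on simultaneous core partitions, \emph{European J. Combin.} 41 (2014), 205--220.

\bibitem{AL} A.~Ayyer and S.~Linusson, Correlations in the multispecies TASEP and a conjecture by Lam, \emph{Trans. Amer. Math. Soc.} 369 (2017), 1097--1125.

\bibitem{Billingsley} P.~Billingsley, \emph{Convergence of Probability Measures}, Wiley, 1968.

\bibitem{CHW} W.~Y.~C.~Chen, H.~H.~Y.~Huang and L.~X.~W.~Wang, Average size of a self-conjugate $(s,t)$-core partition, \emph{Proc. Amer. Math. Soc.} 144 (2016), 1391--1399.

\bibitem{DVZ} A.~Dembo, A.~Vershik and O.~Zeitouni, Large deviations for integer partitions, \emph{Markov Process. Related Fields} 6 (2000), 147--179.

\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.

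\bibitem{EZ} S.~B.~Ekhad and D.~Zeilberger, Explicit expressions for the variance and higher moments of the size of a simultaneous core partition and its limiting distribution, arXiv:1508.07637.

\bibitem{EvenZohar} C.~Even-Zohar, Sizes of simultaneous core partitions, arXiv:2003.13671.

\bibitem{GKS} F.~Garvan, D.~Kim and D.~Stanton, Cranks and $t$-cores, \emph{Invent. Math.} 101 (1990), 1--17.

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JK} G.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{Johnson} P.~Johnson, Lattice points and simultaneous core partitions, \emph{Electron. J. Combin.} 25(3) (2018), P3.47.

\bibitem{Lam} T.~Lam, The shape of a random affine Weyl group element and random core partitions, \emph{Ann. Probab.} 43 (2015), 1643--1662.

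\bibitem{LO} S.~Linusson and A.~\"Ozdemir, The $k$-Plancherel measure and a finite Markov chain, arXiv:2512.24346.

\bibitem{LS} B.~F.~Logan and L.~A.~Shepp, A variational problem for random Young tableaux, \emph{Adv. Math.} 26 (1977), 206--222.

\bibitem{Mogulskii} A.~A.~Mogulskii, Large deviations for trajectories of multi-dimensional random walks, \emph{Theory Probab. Appl.} 21 (1976), 300--315.

\bibitem{OS} J.~B.~Olsson and D.~Stanton, Block inclusions and cores of partitions, \emph{Aequationes Math.} 74 (2007), 90--110.

\bibitem{Schaaf} R.~Schaaf, A class of Hamiltonian systems with increasing periods, \emph{J. Reine Angew. Math.} 363 (1985), 96--109.

\bibitem{SZ} R.~P.~Stanley and F.~Zanello, The Catalan case of Armstrong's conjecture on simultaneous core partitions, \emph{SIAM J. Discrete Math.} 29 (2015), 658--666.

\bibitem{TW} M.~Thiel and N.~Williams, Strange expectations and simultaneous cores, \emph{J. Algebraic Combin.} 46 (2017), 219--261.

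\bibitem{Tyler} M.~Tyler, Asymptotics for $t$-core partitions and Stanton's conjecture, preprint, 2024.

\bibitem{Vershik} A.~M.~Vershik, Statistical mechanics of combinatorial partitions, and their limit shapes, \emph{Funct. Anal. Appl.} 30 (1996), 90--105.

\bibitem{VK} A.~M.~Vershik and S.~V.~Kerov, Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux, \emph{Soviet Math. Dokl.} 18 (1977), 527--531.

\end{thebibliography}

\end{document}
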